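# A short proof of Pensky's minimax lower bound for linear functionals in deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Pensky's minimax lower bound for estimating a general linear functional of a deconvolution density over a Sobolev ball. We absorb the smoothness of the density into the noise, which reduces the problem to an $L^2$ ball. There, the positive and negative parts of a small perturbation are automatically admissible. One bump in frequency then gives a single inequality containing all the rates. The hypotheses are weaker than the original ones, and the bounds are at least as strong in every regime.

## 1. Setting and result

We observe $n$ independent variables with density $g*f$, where $g$ is a known probability density. Write $\hat u(\omega)=\int e^{i\omega x}u(x)\,dx$. The unknown $f$ lies in

$$
\mathcal F_s=\Big\{\text{probability densities } f:\ \int|\hat f(\omega)|^2(1+\omega^2)^s\,d\omega\le B^2\Big\},\qquad s\ge0,\ B>0 .
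$$

The target is $\Phi(f)=\int\varphi f$. As in [1], we assume that it is given on this class by the absolutely convergent integral

$$
\Phi(f)=\frac1{2\pi}\int\hat f(\omega)\,\hat\varphi(-\omega)\,d\omega .
$$

The minimax risk is

$$
R_n=\inf_{\tilde\Phi}\sup_{f\in\mathcal F_s}\mathbb E_f|\tilde\Phi-\Phi(f)|^2 .
$$

Constants implied by $\lesssim,\gtrsim,\asymp$ depend only on $g$, $\varphi$ and the fixed parameters.

Fix nonnegative numbers $a,b,d,\alpha,\beta,\gamma,\tau$ and put

$$
G(t)=t^{-\alpha}e^{-\gamma t^\beta},\qquad P(t)=t^{-a}e^{-dt^b}.
$$

Write $\hat\varphi=|\hat\varphi|e^{i\rho}$. Our hypothesis is that for some $\omega_0\ge1$ and all $|\omega|\ge\omega_0$, the functions $\hat g$ and $\rho$ are differentiable and

$$
|\hat g(\omega)|\lesssim G(|\omega|),\quad
|\hat g'(\omega)|\lesssim|\omega|^\tau G(|\omega|),\quad
|\hat\varphi(\omega)|\gtrsim P(|\omega|),\quad
|\rho'(\omega)|\lesssim1. \tag{H}
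$$

**Theorem 1.** Assume (H), and let $\sigma=\max(0,b-1)$ and $\kappa=\max(\tau,\sigma)$. For all $n\ge1$ and $T\ge\omega_0$,

$$
R_n\ \gtrsim\ \frac{T^{1-b}P(T)^2}{T^{2s+2\sigma}+nT^{2\kappa}G(T)^2}. \tag{$\star$}
$$

In particular, with $V=2s+2a+b-1+2\sigma$ and $\lambda=2(s+\alpha+\sigma-\kappa)$, the following hold for $n\ge2$.

- **(i)** Always, $R_n\gtrsim n^{-1}$.
- **(ii)** If $b=d=\gamma=\tau=0$ and $\alpha>0$, then $R_n\gtrsim n^{-(2s+2a-1)/(2s+2\alpha)}$.
- **(iii)** If $\gamma>0$ and $b<\beta$, then $R_n\gtrsim(\log n)^{-V/\beta}\exp\big\{-2d\big(\tfrac{\log n}{2\gamma}\big)^{b/\beta}\big\}$.
- **(iv)** If $\gamma>0$ and $b=\beta>0$, then $R_n\gtrsim(\log n)^{-(V-\lambda d/\gamma)/\beta}\,n^{-d/\gamma}$.

### Previous results

Fan [2] and Butucea and Tsybakov [3] proved lower bounds for point values of $f$. Butucea and Comte [4] proved upper bounds for general $\varphi$ and left their optimality open.

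The general lower bound is the main theorem of Pensky [1, Theorem 3]. All numbering and comments on [1] refer to its arXiv version. I know of no other proof of that theorem, and recent work on particular functionals, such as [5], uses the same type of construction. Donoho and Liu [6] and Polyanskiy and Wu [7] express minimax risks through a modulus of continuity, but that modulus must still be evaluated for this problem.

### What is new

The main contribution is the proof in Section 2. It needs no specially designed kernel, no pointwise estimate of the perturbation, no asymptotic evaluation of integrals, and no separate parametric construction. Its only tools are Plancherel's identity and the Cauchy–Schwarz inequality.

Section 3 checks that Theorem 1 contains every case of Pensky's theorem. This includes $0\le s<1/2$, where the original construction can fail to produce a density. Section 4 gives two by-products: an exact formula for the rate when $\tau=0$ and $b\le1$, and the sparse version of the theorem.

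### Borrowed ideas

The two-point method is Le Cam's. The form used below is in the spirit of [8] and has the same constant as in [7]. A heavy-tailed base density goes back at least to [2], narrow frequency windows appear in [3], and matching the phase of $\hat\varphi$ is from [1]. The kernel in Step 1 is the Bessel kernel [9, Ch. V]. Splitting a signed measure into two priors is familiar from moment matching, for example in [10].

## 2. Proof of Theorem 1

### Step 1. Absorb the smoothness into the noise

It suffices to prove $(\star)$ for $s=0$. Indeed, let $s>0$ and let $J$ be the density of the difference of two independent $\mathrm{Gamma}(s/2,1)$ variables. Then $\hat J(\omega)=(1+\omega^2)^{-s/2}$, so

$$
f\in\mathcal F_0\quad\Longrightarrow\quad J*f\in\mathcal F_s .
$$

Restricting to these densities gives the problem over $\mathcal F_0$ with $(\hat g,\hat\varphi)$ replaced by $(\hat J\hat g,\hat J\hat\varphi)$. Since $\hat J>0$ and $|\hat J'|\le s\hat J$, this pair satisfies (H) with envelopes $t^{-s}G(t)$ and $t^{-s}P(t)$. Inequality $(\star)$ for the new problem is exactly $(\star)$ for the original one.

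In Steps 2 and 3 we therefore take $s=0$.

### Step 2. Every perturbation gives a lower bound

Put

$$
\|u\|^2=\int(1+x^2)|u(x)|^2\,dx=\frac1{2\pi}\int\big(|\hat u|^2+|\hat u'|^2\big),
\qquad N(u)=\|u\|^2+n\|g*u\|^2 .
$$

**Lemma.** If $v:\mathbb R\to\mathbb C$ satisfies $0<N(v)<\infty$ and $\int v=0$, then $|\Phi(v)|^2\lesssim R_n\,N(v)$. The constant depends only on $g$ and $B$.

*Proof.* Since $N(v)=N(\operatorname{Re}v)+N(\operatorname{Im}v)$, we may assume that $v$ is real.

Let $p$ be the Cauchy density with $\hat p(\omega)=e^{-4|\omega|/B^2}$, so that $\|\hat p\|_{L^2}=B/2$. The inequality $1+(x-y)^2\le2(1+x^2)(1+y^2)$ gives

$$
(g*p)(x)\ge \frac{2c}{1+x^2}
$$

for some $c>0$. Rescale $v$ so that $N(v)=\varepsilon^2$, where $\varepsilon=\min(1/2,\,B/6,\,\sqrt c)$.

The positive and negative parts $v^+,v^-$ of $v$ have the same mass $m=\frac12\int|v|$. By Cauchy–Schwarz, $m\le\frac{\sqrt\pi}2\|v\|\le\frac12$. Hence

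$$
f_\pm=(1-m)\,p+v^\pm
$$

are probability densities with $f_+-f_-=v$. They lie in $\mathcal F_0$, because $\|\hat f_\pm\|_{L^2}\le B/2+\sqrt{2\pi}\,\varepsilon\le B$.

The observation densities $q_\pm=g*f_\pm$ are at least $c/(1+x^2)$. Therefore

$$
\int\frac{q_+^2}{q_-}=1+\int\frac{(g*v)^2}{q_-}\le1+\frac{\|g*v\|^2}{c}\le1+\frac1n .
$$

So the likelihood ratio $Z$ of the whole sample satisfies $\mathbb E_-Z^2\le(1+1/n)^n\le e$. For any estimator $\tilde\Phi$ with maximal risk $R$, Cauchy–Schwarz gives

$$
|\Phi(v)|\le\mathbb E_+|\tilde\Phi-\Phi(f_+)|+\mathbb E_-\big[Z\,|\tilde\Phi-\Phi(f_-)|\big]\le(1+\sqrt e)\sqrt R .
$$

Since $N(v)=\varepsilon^2$ is a constant, this proves the lemma. ∎

### Step 3. One bump

Let $L=T^{1-b}\le T$. On the window $[T,T+L]$ we have $G\le G(T)$. We also have $P\asymp P(T)$ there, because $|(\log P)'(t)|=a/t+db\,t^{b-1}\lesssim1/L$.

Fix any smooth $K\ge0$, not identically zero, supported in $(0,1)$. Define $v$ by

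$$
\hat v(\omega)=K\Big(\frac{\omega-T}{L}\Big)\,e^{-i\rho(-\omega)} .
$$

Then $\int v=\hat v(0)=0$, and

$$
\Phi(v)=\frac1{2\pi}\int K\Big(\frac{\omega-T}{L}\Big)|\hat\varphi(-\omega)|\,d\omega\ \gtrsim\ L\,P(T).
$$

By (H) and the product rule,

$$
|\hat v|+|\hat v'|\lesssim1+L^{-1}\lesssim T^\sigma,\qquad
|\hat g\hat v|+|(\hat g\hat v)'|\lesssim T^\kappa G(T).
$$

Both left-hand sides vanish outside the window, so

$$
N(v)\lesssim L\big(T^{2\sigma}+nT^{2\kappa}G(T)^2\big).
$$

The lemma now gives $(\star)$.

### Step 4. Read off the rates

Now $s\ge0$ is arbitrary again. Taking $T=\omega_0$ in $(\star)$ gives (i). By (i), it suffices to prove the other bounds for large $n$. We choose $T$ to balance the two terms in the denominator of $(\star)$, which leaves

$$
R_n\gtrsim T^{-V}e^{-2dT^b}.
$$

For (ii), take $T=n^{1/(2s+2\alpha)}$.

For (iii) and (iv), define $T$ by $2\gamma T^\beta=\log n-(\lambda/\beta)\log\log n$. Then $T\asymp(\log n)^{1/\beta}$ and $e^{-2\gamma T^\beta}\asymp T^\lambda/n$, which is the required balance.

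- If $b<\beta$, then $T^b=\big(\tfrac{\log n}{2\gamma}\big)^{b/\beta}+o(1)$, which gives (iii).
- If $b=\beta$, then $e^{-2dT^b}\asymp(T^\lambda/n)^{d/\gamma}$, which gives (iv).

This completes the proof of Theorem 1. ∎

## 3. Comparison with Pensky's theorem

### The statement

Theorem 3 of [1] assumes that $g$ is bounded and that, on all of $\mathbb R$,

$$
|\hat g|\lesssim(1+\omega^2)^{-\alpha/2}e^{-\gamma|\omega|^\beta},\quad
|\hat g'|\lesssim(1+|\omega|)^\tau|\hat g|,\quad
|\hat\varphi|\gtrsim(1+\omega^2)^{-a/2}e^{-d|\omega|^b}.
$$

It also assumes that for large $|\omega|$ the phase $\rho$ is $C^2$, with $\rho,\rho',\rho''$ bounded. Its conventions are that $b=0$ if $d=0$, and that $\alpha>0$ and $\beta=\tau=0$ if $\gamma=0$. These assumptions imply (H).

Its conclusion has seven lines, all of which follow from Theorem 1.

- **Lines 1–3** assert $R_n\gtrsim n^{-1}$ in various regimes. They follow from (i).

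- **Line 4** ($d=\gamma=0$, $a<\alpha+1/2$) is (ii).

- **Line 5** ($b=\beta>0$, $\gamma\ge d>0$) asserts $R_n\gtrsim(\log n)^{-U_3/\beta}n^{-r}$, where $r=d/\gamma\le1$ and
$$
U_3=2a+2s(1-r)-2\alpha r+8\beta-(U_\tau+1)r-1,\qquad U_\tau=\min(7\beta-2\tau-1,\ 5\beta+1).
$$
Here $U_\tau+1=7\beta-2\kappa$, so
$$
U_3-(V-\lambda r)=(7\beta-2\sigma)(1-r)\ge0 .
$$
Thus (iv) implies line 5, and improves it when $d<\gamma$.

- **Line 6** ($b<\beta$, $d>0$, $\gamma>0$) is (iii) with $V$ replaced by $U_4=2a+2s+8b-1$. Since $U_4-V=7b-2\sigma\ge0$, (iii) implies line 6, and improves it when $b>0$.

- **Line 7** ($b=d=0$, $\beta>0$, $\gamma>0$) asserts $R_n\gtrsim(\log n)^{-(2s+2a-1)/\beta}$. This is (iii) with $b=d=0$.

### The proof

Both proofs compare two hypotheses. The table shows what becomes of the remaining work in [1, §7.2 and §7.5].

| In [1] | Here |
|---|---|
| A kernel with a prescribed order of vanishing, and a Laplace-type asymptotic lemma applied four times | Any bump works, and each integral is estimated by width times height |
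| Pointwise domination of the perturbation by a Cauchy density, using two derivatives of its transform | Not needed, since $v^\pm\ge0$ |
| A Sobolev norm computation to tune the amplitude | $s$ is eliminated, and the lemma is homogeneous in $v$ |
| A separate construction for the rate $n^{-1}$ | Take $T=\omega_0$ |
| Two further lemmas and two quoted testing theorems | Three displayed lines in Step 2 |

Avoiding pointwise domination also closes a gap. Suppose $\hat\varphi>0$, as for $\varphi(x)=e^{-|x|}$. The second hypothesis in [1] is then a fixed Cauchy density plus $Ch^{s-1/2}k(x/h)$, where $k\not\equiv0$ has integral zero and $h\to0$. For $s<1/2$ its minimum tends to $-\infty$, so it is not a density. The hypotheses in Section 2 are densities for every $s\ge0$.

## 4. Two by-products

Neither result in this section is needed for Theorem 1.

### The exact rate

Summing over disjoint windows gives a lower bound that matches the Wiener filter.

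**Corollary 2.** Assume (H) with $\tau=0$ and $b\le1$. Suppose that $g$ is bounded and that, on $\mathbb R$,

$$
|\hat g|\asymp(1+\omega^2)^{-\alpha/2}e^{-\gamma|\omega|^\beta},\qquad
|\hat\varphi|\asymp(1+\omega^2)^{-a/2}e^{-d|\omega|^b}.
$$

Then

$$
R_n\ \asymp\ I_n:=\int\frac{|\hat\varphi(\omega)|^2}{(1+\omega^2)^s+n|\hat g(\omega)|^2}\,d\omega .
$$

*Proof of the lower bound.* Step 1 leaves $I_n$ unchanged, so take $s=0$. Let $T_0=\omega_0$ and $T_{j+1}=T_j+T_j^{1-b}$, and let $v_j$ be the function of Step 3 for $T=T_j$. The $\hat v_j$ have disjoint supports, so $N(\sum c_jv_j)=\sum c_j^2N(v_j)$ for real $c_j$. Applying the lemma to finite sums with $c_j=\Phi(v_j)/N(v_j)$ gives

$$
R_n\gtrsim\sum_{j\ge1}\frac{\Phi(v_j)^2}{N(v_j)}\gtrsim\sum_{j\ge1}\frac{T_j^{1-b}P(T_j)^2}{1+nG(T_j)^2}.
$$

The interval $[T_{j-1},T_j]$ has length at most $T_j^{1-b}$, and on it $P\asymp P(T_j)$ and $G\ge G(T_j)$. So, up to a constant, the $j$-th term dominates the contribution of $T_{j-1}\le|\omega|\le T_j$ to $I_n$. The range $|\omega|\le\omega_0$ contributes $O(1/n)$, which is covered by (i).

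*Proof of the upper bound.* Assume $I_n<\infty$ and write $D=(1+\omega^2)^s+n|\hat g|^2$. Define $\psi$ by $\hat\psi=n\hat\varphi\hat g/D$, so that $\|\psi\|_{L^2}^2\le nI_n/(2\pi)$. Estimate $\Phi$ by the sample mean of $\psi$. Its variance is at most $\|g\|_\infty\|\psi\|_{L^2}^2/n\lesssim I_n$. Its bias is

$$
-\frac1{2\pi}\int\hat f(\omega)\,\hat\varphi(-\omega)\,\frac{(1+\omega^2)^s}{D(\omega)}\,d\omega ,
$$

whose squared modulus is at most $B^2I_n/(4\pi^2)$ by Cauchy–Schwarz. ∎

For example, if $b=d=\gamma=0$, $\alpha>0$ and $a=\alpha+1/2$, then $R_n\asymp n^{-1}\log n$. In this case [1] gives only $n^{-1}\lesssim R_n\lesssim n^{-1}\log n$.

### The sparse model

Let $R_{n,\mu}$ be the minimax risk for $\Phi(f)$ over $\mathcal F_s$ when the observations have density $(1-\mu)g+\mu\,g*f$, with known $\mu\in(0,1/2]$.

**Corollary 3.** Assume (H), and let $g(x)\gtrsim(1+x^2)^{-k}$ for an integer $k\ge1$. Suppose that

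$$
|\hat g^{(j)}(\omega)|\lesssim|\omega|^{j\tau}G(|\omega|),\qquad|\rho^{(j)}(\omega)|\lesssim1\qquad(1\le j\le k,\ |\omega|\ge\omega_0).
$$

Then the bounds of Theorem 1 hold for $R_{n,\mu}$, uniformly in $\mu$, with $n,\sigma,\kappa$ replaced by $n\mu^2,k\sigma,k\kappa$. For (i)–(iv) we require $n\mu^2\ge2$.

*Proof.* Use the weight $(1+x^2)^k$ in $\|\cdot\|$. Step 1 replaces only the second $g$ in the observation density by $g*J$. It preserves the derivative bounds because $|\hat J^{(j)}|\lesssim\hat J$.

In Step 2, the term $(1-\mu)g$ gives $q_\pm\gtrsim(1+x^2)^{-k}$, and $q_+-q_-$ acquires a factor $\mu$. So the lemma holds with $n\mu^2$ in place of $n$ in $N$.

In Step 3 we now have $\|u\|^2\asymp\sum_{j=0}^k\int|\hat u^{(j)}|^2$. Leibniz's rule gives $|\hat v^{(j)}|\lesssim T^{j\sigma}$ and $|(\hat g\hat v)^{(j)}|\lesssim T^{j\kappa}G(T)$. Step 4 is unchanged. ∎

This contains the sparse lower bound [1, Theorem 8]. Its exponents $U_5$ and $U_6$ exceed ours by $((4k+3)\beta-2k\sigma)(1-d/\gamma)\ge0$ and $(4k+3)b-2k\sigma\ge0$, respectively.
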